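\documentclass[a4paper,11pt]{article}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\disc}{\operatorname{disc}}

\title{Salem numbers of degree $10$ and isometries of\\
even unimodular lattices\footnote{MSC(2020): 11H56, 11R06, 14J28, 14J50.}}
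\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Salem number of degree $10$ is the dynamical degree of an
automorphism of a complex K3 surface. With earlier results, this covers all Salem numbers
of degree at most $16$. Y.~Takada characterized the numbers of degree $10$ that occur on
nonprojective K3 surfaces, and we realize all the others on projective ones.
Assuming Schinzel's Hypothesis~H, we show that infinitely many need a projective surface,
contrary to what was expected. We also remove the restriction on multiplicities from
Takada's existence theorem for isometries of even unimodular lattices of signature $(n,n)$.
\end{abstract}

\section{Introduction}
The \textit{dynamical degree} of an automorphism $\phi$ of a complex K3 surface $\Sigma$
is the spectral radius of $\phi^*$ on $H^2(\Sigma,\bC)$. It is either $1$ or a Salem
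number of even degree at most $22$, where degree $2$ is allowed. The following question
goes back to C.T.~McMullen \cite{Mc02,Mc11,Mc16}; see \cite[Question 1]{Ba22}.

\begin{question}\label{q}
Which Salem numbers are dynamical degrees of automorphisms of complex K3 surfaces?
\end{question}

We call such a number \textit{realizable}, and add the word \textit{projectively} or
\textit{nonprojectively} when the surface can be chosen of that kind. The question has
been settled in all degrees except $10$ and $18$. Here we settle degree $10$.

\subsection{Recent developments}
P.~Reschke \cite[Theorem 1.1]{Re12} realized every Salem number of degree $2$ on a complex
torus, and hence on a Kummer surface. E.~Bayer-Fluckiger and L.~Taelman \cite{BT20},
continuing work of B.H.~Gross and McMullen \cite{GM02}, proved that a Salem number of
degree $22$ with minimal polynomial $S$ is realizable exactly when $|S(1)|$ and $|S(-1)|$
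are squares. All Salem numbers of degree $4,6,8,12,14,16$ are nonprojectively realizable
by Bayer-Fluckiger \cite{Ba21,Ba22}, and so are those of degree $20$ by Takada
\cite{Ta23}. In degree $18$ there is a number that is not realizable at all
\cite[\S26]{Ba22}.

To state the best known result in degree $10$, put
$F^*(X)=F(0)^{-1}X^{\deg F}F(X^{-1})$ for a monic polynomial $F$ with $F(0)\neq0$, and
call $F$ \textit{$*$-symmetric} if $F^*=F$. For monic $f,g\in\bZ[X]$, let $\Pi(f,g)$ be
the set of primes $p$ such that $f$ and $g$ have $*$-symmetric irreducible factors in
$\bZ_p[X]$ whose reductions modulo $p$ are not coprime. Let $\Phi_m$ be the $m$-th
cyclotomic polynomial, and
\[ \cC_{10}=\{1,2,3,4,5,6,7,8,9,10,11,12,14,15,16,18,21,22,24,28,30,36,42\}. \]
We also need the following condition of Gross and McMullen on a $*$-symmetric polynomial
$F\in\bZ[X]$ of degree $2n$:
\begin{equation}\label{eq:Square}
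\text{the integers $|F(1)|$, $|F(-1)|$ and $(-1)^nF(1)F(-1)$ are squares.}\tag{Square}
\end{equation}

\begin{theorem}[{Takada \cite[Theorems 1.5 and 6.3]{Ta24}}]\label{th:Takada}
Let $\lambda$ be a Salem number of degree $10$ with minimal polynomial $S$. Then $\lambda$
is nonprojectively realizable if and only if $\Pi(S,\Phi_m)\neq\emptyset$ for some
$m\in\cC_{10}$. This holds in particular if $S$ fails \eqref{eq:Square}.
\end{theorem}

We call a Salem polynomial $S$ of degree $10$ \textit{exceptional} if it satisfies
\eqref{eq:Square} and $\Pi(S,\Phi_m)=\emptyset$ for all $m\in\cC_{10}$. Both
\cite{Ba22} and \cite{Ta24} suggest that every Salem number of degree $10$ may be
nonprojectively realizable, so that exceptional polynomials would not exist. Both leave
this open.

\subsection{Obstructing roots}
Instead of excluding exceptional polynomials, we realize them on projective surfaces.
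The difficulty is that the isometry must then preserve a chamber of the positive cone.
McMullen \cite{Mc16} expressed this as the absence of \textit{obstructing roots}, and
combined it with gluing of lattices into a computer-aided test for an individual Salem
number. S.~Brandhorst \cite{Br20} showed that there are no obstructing roots when the
determinant of the lattice is large compared with $\disc S$. He deduced that some power of
each Salem number of degree at most $20$ is projectively realizable.

For $\lambda$ itself, gluing does not provide a large enough determinant in general.
We use instead that the trace polynomial of an exceptional polynomial has its four roots
in $(-2,2)$ in two close pairs, a consequence of Hilbert reciprocity. An obstructing root
gives a signed measure on the roots of the trace polynomial with integer moments. Because
of the close pairs, two of its Hankel determinants vanish, and this leads to a
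contradiction.

\subsection{Main results}
\begin{theorem}\label{th:main}
Every Salem number $\lambda$ of degree $10$ is realizable. More precisely, if $\lambda$ is
not nonprojectively realizable, then it is the dynamical degree of an automorphism of a
projective K3 surface of Picard number $10$ that acts on $H^{2,0}$ with order
$21$, $28$, $36$ or $42$.
\end{theorem}

With the results recalled above, we obtain:

\begin{corollary}
Every Salem number of degree at most $16$, or of degree $20$, is the dynamical degree of
an automorphism of a complex K3 surface.
\end{corollary}

The next theorem indicates that projective surfaces cannot be avoided. It is the only
conditional result of this article; the hypothesis is recalled in \S\ref{ss:H}.

\begin{theorem}\label{th:H}
Assume Schinzel's Hypothesis~H. Then infinitely many Salem numbers of degree $10$ are not
nonprojectively realizable.
\end{theorem}

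Our last result completes the lattice theorem behind Theorem \ref{th:Takada}. Write a
$*$-symmetric polynomial as $F=(X-1)^{m_+}(X+1)^{m_-}F_{12}$ with $F_{12}(\pm1)\neq0$,
and let $e(F_{12})$ be the sign of $(-1)^{\deg(F_{12})/2}F_{12}(1)F_{12}(-1)$.
The \textit{index} of a real inner product space of signature $(r,s)$ is $r-s$.

\begin{theorem}\label{th:index0}
Let $F\in\bZ[X]$ be a $*$-symmetric polynomial of degree $2n$ satisfying
\eqref{eq:Square}. Let $i_+,i_-$ be integers with
\[ |i_\pm|\leq m_\pm,\qquad i_+\equiv i_-\equiv m_+\bmod 2,\qquad
i_++i_-\equiv 1-e(F_{12})\bmod 4. \]
Then the even unimodular lattice of signature $(n,n)$ has a semisimple isometry with
characteristic polynomial $F$ whose $(\pm1)$-eigenspace has index congruent to $i_\pm$
modulo $4$.
\end{theorem}

Takada \cite[Theorem 1.4]{Ta24} proved this when $m_+,m_-\neq1$ or when $F$ is a product
of cyclotomic polynomials, and left the general case open. With Theorem \ref{th:index0},
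his comparison formula \cite[Theorem 1.3]{Ta24} computes the local-global obstruction
for every polynomial.

Two problems remain. We have no unconditional example of an exceptional polynomial, and
we do not determine the realizable numbers of degree $18$.

Notation and quoted results are collected in \S\ref{sec:pre}. In \S\ref{sec:exc} we locate
the roots of exceptional polynomials, and in \S\ref{sec:weights} we rule out the measures
mentioned above. The isometries are constructed in \S\ref{sec:iso}, which contains the
proof of Theorem \ref{th:index0}. Theorems \ref{th:main} and \ref{th:H} are proved in
\S\ref{sec:K3}.

\section{Polynomials and isometries}\label{sec:pre}
\subsection{Trace polynomials}
A $*$-symmetric polynomial $F$ of degree $2n$ with $F(0)=1$ can be written as
$X^nH(X+X^{-1})$ for a unique monic $H(y)$, its \textit{trace polynomial}. For $m\geq3$
let $\Psi_m$ be the trace polynomial of $\Phi_m$.

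Throughout, $S$ is the minimal polynomial of a Salem number $\lambda$ of degree $10$,
and $R$ is its trace polynomial. Thus $R$ is an irreducible quintic with roots
\[ -2<y_1<y_2<y_3<y_4<2<y_5=\tau:=\lambda+\lambda^{-1}. \]
We put $I_1=[y_1,y_2]$ and $I_2=[y_3,y_4]$, so that
$I_1\cup I_2=\{y\in[-2,2]\mid R(y)\geq0\}$. Condition \eqref{eq:Square} for $S$ says that
$-R(2)$ and $-R(-2)$ are squares. The length of an interval $I$ is written $|I|$.

Let $\cL=\{21,28,36,42\}\subset\cC_{10}$. With $T(y)=y^7-7y^5+14y^3-7y$, which satisfies
$T(2\cos x)=2\cos7x$, we have
\begin{equation}\label{eq:Psi}
\Psi_{21}=\frac{T+1}{y+1},\qquad \Psi_{28}=\frac{T}{y},\qquad
\Psi_{42}=\frac{T-1}{y-1},\qquad \Psi_{36}=y^6-6y^4+9y^2-3.
\end{equation}
The polynomials $\Psi_{28},\Psi_{36}$ are even, and $\Psi_{42}(y)=\Psi_{21}(-y)$.
Let $l\in\cL$. Then $\Psi_l(\pm2)=1$. Moreover $|\Psi_l|\leq9$ on $[-2,2]$, because
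$\Phi_l$ has at most nine nonzero coefficients, all $\pm1$. Since $T(y)\geq y$ for
$y\geq2$ and $\Psi_{36}-\Psi_{28}=(y^2-1)(y^2-4)$, we have
\begin{equation}\label{eq:min21}
\Psi_l(y)\geq\Psi_{21}(y)>0\quad\text{for $y\geq2$.}
\end{equation}
The function $(y+2)^6/\Psi_{21}(y)$ decreases for $y\geq2$, and $\Psi_{21}(10)=846721$.
Hence
\begin{equation}\label{eq:large}
\frac{(y+2)^6}{\Psi_l(y)}<4\quad\text{and}\quad
\frac{(y+2)^4}{\Psi_l(y)}<\frac1{36}\quad\text{for $y\geq10$.}
\end{equation}

\subsection{Lattices and K3 surfaces}
Inner products are written $v\cdot w$. A \textit{root} of a lattice is a vector $v$ with
$v\cdot v=-2$, and a \textit{K3 lattice} is an even unimodular lattice of signature
$(3,19)$.

\begin{theorem}[{\cite[Theorem A]{BT20}}]\label{th:BT}
Let $F\in\bZ[X]$ be an irreducible $*$-symmetric polynomial of even degree that satisfies
\eqref{eq:Square} and has $m$ roots outside the unit circle. Suppose that $r+s=\deg F$,
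$r\equiv s\bmod8$, $r,s\geq m$ and $r\equiv m\bmod2$. Then some even unimodular lattice of
signature $(r,s)$ has an isometry with characteristic polynomial $F$.
\end{theorem}

The next statement combines the Torelli theorem with the surjectivity of the period map;
see \cite[Chapter VIII]{BHPV} and \cite[\S6]{Mc16}.

\begin{theorem}\label{th:Torelli}
Let $t$ be an isometry of a K3 lattice $\Lambda$, and let $\omega\in\Lambda\otimes\bC$ be
an eigenvector with $\omega\cdot\omega=0$ and $\omega\cdot\bar\omega>0$. Put
$L=\Lambda\cap\omega^\perp$. Suppose that $t$ preserves a connected component of
\[ \{x\in\Lambda\otimes\bR\mid x\cdot\omega=0,\ x\cdot x>0,\
x\cdot v\neq0\text{ for all roots $v\in L$}\}. \]
Then there are a K3 surface $\Sigma$, an automorphism $\phi$ of $\Sigma$ and an
isomorphism $H^2(\Sigma,\bZ)\cong\Lambda$ taking $\phi^*$ to $t$ and $H^{2,0}(\Sigma)$ to
$\bC\omega$. The Picard lattice of $\Sigma$ is $L$, and $\Sigma$ is projective if $L$
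contains a vector of positive square.
\end{theorem}

\section{Exceptional polynomials}\label{sec:exc}
In this section $S$ is exceptional.

\subsection{Local conditions}
Fix $m\in\cC_{10}$ with $m\geq3$. Let $\zeta$ be a primitive $m$-th root of unity, and put
$\eta=\zeta+\zeta^{-1}$ and $K=\bQ(\eta)$.

\begin{lemma}\label{lem:local}
Let $\fp$ be a prime of $K$ above $p$ that does not split in $\bQ(\zeta)$, and let
$\bar h$ be the minimal polynomial over $\mathbb{F}_p$ of the residue class of
$\zeta\in K_\fp(\zeta)$. Write $S=S_1S_2$ with monic factors in $\bZ_p[X]$, where
$S_1\bmod p$ is a power of $\bar h$ and $S_2\bmod p$ is prime to $\bar h$. Then $S_1=gg^*$
for a monic $g\in\bZ_p[X]$, and
\[ -R(X+X^{-1})=u(X+X^{-1})\,g(X)g(X^{-1}) \]
for some $u\in\bZ_p[y]$ such that $u(\eta)$ is a unit at $\fp$.
\end{lemma}
\begin{proof}
As $\fp$ does not split, $\zeta$ and $\zeta^{-1}$ are conjugate over $\bQ_p$. So the
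minimal polynomial of $\zeta$ over $\bQ_p$ is a $*$-symmetric factor of $\Phi_m$, and it
reduces to a power of $\bar h$. Hence $\bar h$, $S_1$ and $S_2$ are $*$-symmetric.
Since $p\notin\Pi(S,\Phi_m)$, no irreducible factor of $S_1$ is $*$-symmetric, and so
$S_1=gg^*$. Now $S_2$ has even degree and constant term $1$. If $R_2$ is its trace
polynomial, then $u=-g(0)^{-1}R_2$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:parity}
The number of roots of $\Psi_m$ in $I_1\cup I_2$ is even.
\end{proposition}
\begin{proof}
This is the number of real places of $K$ at which $-R(\eta)$ is negative. By Hilbert
reciprocity for $\bQ(\zeta)/K$, it suffices to show that $-R(\eta)$ is a local norm at
every prime $\fp$. This is clear if $\fp$ splits. Otherwise, by Lemma \ref{lem:local}, we
have to show that the unit $u(\eta)$ is a local norm, which is automatic if $\fp$ is inert.

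Let $\fp$ be ramified, so that $m$ is $p^e$ or $2p^e$. Then $\eta\equiv2\epsilon\bmod\fp$
for some $\epsilon=\pm1$, and for both signs if $p=2$. For such $\epsilon$ the number
$u(2\epsilon)$ is a unit of $\bZ_p$. It is a square, because
$u(2\epsilon)g(\epsilon)^2=-R(2\epsilon)$ is a nonzero square. If $p$ is odd, it follows
that $u(\eta)$ is a square in $K_\fp$. If $p=2$, then $u(\pm2)\equiv1\bmod8$, and
\[ u(y)\equiv\frac{u(2)+u(-2)}{2}+\frac{u(2)-u(-2)}{4}\,y \mod (y^2-4) \]
gives $u(\eta)\equiv1\bmod\fp^2$. The conductor of the quadratic extension
$K_\fp(\zeta)/K_\fp$ equals its discriminant $(\eta^2-4)=\fp^2$, so $u(\eta)$ is a norm.
\end{proof}

\subsection{Position of the roots}
A \textit{marked point} with \textit{label} $m$ is a number $2\cos2\pi\theta$, where
$\theta\in[0,1/2]$ is a fraction with exact denominator $m\in\cC_{10}$. A \textit{gap} is
a closed interval between two consecutive marked points. The reflection $y\mapsto-y$
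preserves the set of marked points. It exchanges the labels $m$ and $2m$ for odd $m$ and
fixes the other labels. The non-negative marked points are listed in
Table \ref{tab:values}.

\begin{table}[t]
\centering\footnotesize\setlength{\tabcolsep}{3.5pt}
\caption{The marked points $y=2\cos2\pi\theta\geq0$ and the values of \eqref{eq:Psi},
rounded}\label{tab:values}
\smallskip
$\begin{array}{cr|rrrr||cr|rrrr}\hline
\theta&y&\Psi_{21}&\Psi_{28}&\Psi_{36}&\Psi_{42}&
\theta&y&\Psi_{21}&\Psi_{28}&\Psi_{36}&\Psi_{42}\\\hline
0/1&2&1&1&1&1&
1/8&1.4142&1&1&-1&1\\
1/42&1.9777&.672&.506&.247&0&
2/15&1.3383&1.209&1.365&-.382&2.445\\
1/36&1.9696&.567&.347&0&-.326&
3/22&1.3097&1.264&1.465&-.169&2.967\\
1/30&1.9563&.409&.107&-.382&-.827&
5/36&1.2856&1.299&1.532&0&3.395\\
1/28&1.9499&.339&0&-.555&-1.053&
1/7&1.2470&1.335&1.604&.247&4.049\\
1/24&1.9319&.165&-.268&-1&-1.629&
1/6&1&1&1&1&7\\
1/22&1.9190&.058&-.433&-1.285&-1.992&
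5/28&.8678&.535&0&.802&7.562\\
1/21&1.9111&0&-.523&-1.445&-2.195&
2/11&.8308&.391&-.343&.683&7.594\\
1/18&1.8794&-.185&-.815&-2&-2.879&
3/16&.7654&.133&-1&.414&7.524\\
1/16&1.8478&-.298&-1&-2.414&-3.359&
4/21&.7307&0&-1.369&.247&7.426\\
1/15&1.8271&-.338&-1.071&-2.618&-3.574&
7/36&.6840&-.170&-1.879&0&7.234\\
1/14&1.8019&-.357&-1.110&-2.802&-3.741&
1/5&.6180&-.382&-2.618&-.382&6.854\\
1/12&1.7321&-.268&-1&-3&-3.732&
5/24&.5176&-.614&-3.732&-1&6.078\\
1/11&1.6825&-.115&-.778&-2.919&-3.384&
3/14&.4450&-.692&-4.494&-1.445&5.406\\
2/21&1.6525&0&-.605&-2.802&-3.065&
2/9&.3473&-.653&-5.411&-2&4.411\\
1/10&1.6180&.146&-.382&-2.618&-2.618&
5/22&.2846&-.531&-5.911&-2.310&3.750\\
3/28&1.5637&.390&0&-2.247&-1.774&
7/30&.2091&-.280&-6.401&-2.618&2.956\\
1/9&1.5321&.532&.227&-2&-1.227&
5/21&.1495&0&-6.691&-2.802&2.351\\
5/42&1.4661&.811&.682&-1.445&0&
1/4&0&1&-7&-3&1\\\hline
\end{array}$
\end{table}

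\begin{proposition}\label{prop:position}
One of the following holds.
\begin{enumerate}
\item Neither $I_1$ nor $I_2$ contains a marked point.
\item Each contains exactly one marked point. The two points have the same label, which is
not $1,2,3,4$ or $6$.
\item Each contains exactly two marked points. Up to the reflection and the order of the
intervals, the corresponding values of $\theta$ are
\[ \textstyle
\{\frac1{42},\frac1{36}\},\{\frac{11}{36},\frac{13}{42}\};\qquad
\{\frac1{28},\frac1{24}\},\{\frac{11}{24},\frac{13}{28}\};\qquad\text{or}\qquad
\{\frac1{21},\frac1{18}\},\{\frac{8}{21},\frac{7}{18}\}. \]
\end{enumerate}
\end{proposition}
\begin{proof}
The intervals avoid $\pm2$, and they avoid $0,\pm1$ by Proposition \ref{prop:parity}
for $m=3,4,6$. In order of increasing $\theta$, the labels in $(1,2)$, $(0,1)$, $(-1,0)$
and $(-2,-1)$ form the words
\[\begin{array}{l}
\mathsf A=42\ 36\ 30\ 28\ 24\ 22\ 21\ 18\ 16\ 15\ 14\ 12\ 11\ 21\ 10\ 28\ 9\ 42\ 8\ 15\
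22\ 36\ 7,\\
\mathsf B=28\ 11\ 16\ 21\ 36\ 5\ 24\ 14\ 9\ 22\ 30\ 21,\\
\mathsf C=42\ 15\ 11\ 18\ 7\ 24\ 10\ 36\ 42\ 16\ 22\ 28,\\
\mathsf D=14\ 36\ 11\ 30\ 8\ 21\ 18\ 28\ 5\ 42\ 22\ 12\ 7\ 30\ 16\ 9\ 42\ 11\ 24\ 28\
15\ 36\ 21.
\end{array}\]
The reflection exchanges $\mathsf A$ with $\mathsf D$ and $\mathsf B$ with $\mathsf C$.
The two intervals determine disjoint, possibly empty, segments $\sigma,\sigma'$ of these
words. By Proposition \ref{prop:parity}, each label occurs an even number of times in
$\sigma$ and $\sigma'$ together.

We first show that no label is repeated within one segment, say $\sigma$. By symmetry, let
$\sigma$ lie in $\mathsf A$ or $\mathsf B$. A segment of $\mathsf A$ with a repeated label
contains $14$ and $12$ once each. Then $\sigma'$ contains $14$ and $12$, so it lies in
$\mathsf D$ and contains $5$ once. This is impossible since $5$ is not in $\mathsf A$.
A segment of $\mathsf B$ with a repeated label contains $5$ and $9$ once each. Then
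$\sigma'$ lies in $\mathsf D$ and contains $12$ once, which is again impossible.

Thus $\sigma'$ is a rearrangement of $\sigma$. Suppose that their length is at least $2$.
If they lie in the same word, they consist of labels repeated in that word. The word
$\mathsf B$ has only one such label. In $\mathsf A$ the maximal runs of two or more such
labels are $(42\ 36)$, $(22\ 21)$, $(15\ 22\ 36)$, and no two of them share two labels.
So the segments lie in different words.

Cut each of the two words at the labels missing from the other; the segments lie in the
resulting pieces. For the pair $\mathsf A,\mathsf D$ this gives
$\mathsf A=\mathsf A_1\,10\,\mathsf A_2$ and $\mathsf D=\mathsf D_1\,5\,\mathsf D_2$, and
we cut each pair $\mathsf A_i,\mathsf D_j$ again. Up to the reflection, the pieces of
length at least $2$ are as follows.
\[\footnotesize\begin{array}{l|l|l}
\mathsf B,\mathsf C&(28\ 11\ 16)&(16\ 22\ 28)\\
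\mathsf A,\mathsf B&(36\ 30\ 28\ 24\ 22\ 21),(11\ 21),(28\ 9),(22\ 36)
&(28\ 11\ 16\ 21\ 36),(24\ 14\ 9\ 22\ 30\ 21)\\
\mathsf A,\mathsf C&(42\ 36),(28\ 24\ 22),(18\ 16\ 15),(10\ 28),(15\ 22\ 36\ 7)
&\mathsf C\\
\mathsf A_1,\mathsf D_1&(36\ 30\ 28),(21\ 18),(11\ 21)&(14\ 36\ 11\ 30),(21\ 18\ 28)\\
\mathsf A_1,\mathsf D_2&(42\ 36\ 30\ 28\ 24\ 22\ 21),(16\ 15),(12\ 11\ 21)
&(42\ 22\ 12),(30\ 16),\\
&&(42\ 11\ 24\ 28\ 15\ 36\ 21)\\
\mathsf A_2,\mathsf D_1&\text{none}&\text{none}
\end{array}\]
The only segments of length at least $2$ on the left with a rearrangement on the right
are $(42\ 36)$ for $\mathsf A,\mathsf C$, then $(21\ 18)$ for $\mathsf A_1,\mathsf D_1$,
and $(28\ 24)$ for $\mathsf A_1,\mathsf D_2$. These give (iii).
\end{proof}

\section{Nonexistence of integral weights}\label{sec:weights}
\begin{definition}
Let $l\in\cL$. An \textit{$l$-integral weight} for $S$ is a tuple $(c_1,\dots,c_5)$ of
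positive real numbers with sum $1$ such that
\[ \nu(g):=\sum_{i=1}^5\frac{c_i\,g(y_i)}{\Psi_l(y_i)}\in\bZ
\quad\text{for all $g\in\bZ[y]$.} \]
\end{definition}

Obstructing roots will give rise to such weights in \S\ref{sec:K3}. In this section we
prove:

\begin{theorem}\label{th:noweight}
If $S$ is exceptional, then for some $l\in\cL$ there is no $l$-integral weight for $S$.
\end{theorem}

\subsection{Hankel determinants}
For an interval $I=[x,x']\subset[-2,2]$ containing no root of $\Psi_l$, define its
\textit{cost} by
\[ B_l(I)=\max\left\{\frac1{|\Psi_l(x)|},\ \frac1{|\Psi_l(x')|},\
\frac{(x'-x)^2\,(2+\max\{|x|,|x'|\})^4}{|\Psi_l(x)\Psi_l(x')|}\right\}. \]
If $I$ contains a root of $\Psi_l$, put $B_l(I)=\infty$. Since all roots of $\Psi_l$ are
real, $\log|\Psi_l|$ is concave on any interval without roots. In particular
$1/|\Psi_l|\leq B_l(I)$ on $I$.

\begin{proposition}\label{prop:Hankel}
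If $B_l(I_1)B_l(I_2)\leq15$ and $|I_1||I_2|\leq1/16$, then there is no $l$-integral weight
for $S$.
\end{proposition}
\begin{proof}
Suppose that $(c_i)$ is such a weight. Write $\Psi=\Psi_l$, $B_j=B_l(I_j)$ and
$\nu_i=c_i/\Psi(y_i)$. The Hankel determinants
\begin{equation}\label{eq:Hankel}
D_k:=\det\bigl(\nu(y^{i+j})\bigr)_{0\leq i,j<k}
=\sum_{\substack{J\subset\{1,\dots,5\}\\ \#J=k}}\ \prod_{i\in J}\nu_i
\prod_{\substack{i,j\in J\\ i<j}}(y_j-y_i)^2
\end{equation}
are integers, and $D_5\neq0$. Put
\[ e_j=2+\max_{y\in I_j}|y|,\qquad G_1=\frac{|I_1|^2}{|\Psi(y_1)\Psi(y_2)|},\qquad
G_2=\frac{|I_2|^2}{|\Psi(y_3)\Psi(y_4)|}. \]
Then $G_je_j^4\leq B_j$, and the distance from a point of $I_1$ to a point of $I_2$ is at
most $\min\{e_1,e_2\}$.

\smallskip\noindent\textit{Step 1: $\tau>10$.}
We have $\disc R=|I_1|^2|I_2|^2\,\Xi$, where $\Xi$ is the product of the four numbers
\[ \xi(a,b)=(b-a)^2(\tau-a)(\tau-b),\qquad a\in\{y_1,y_2\},\quad b\in\{y_3,y_4\}. \]
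The inequality of arithmetic and geometric means gives
$\xi(a,b)\leq\frac4{27}(\tau+2)^4$. If $\tau\leq2.15$, this is less than $44$, and
$\disc R<44^4/16^2=11^4$. That is impossible, since a totally real quintic field has
discriminant at least $11^4$ by \cite{Hu57}. So $\tau>2.15$.

Next, $(2-a)(2+b)-4(b-a)=(2+a)(2-b)\geq0$. Therefore
\[ \xi(a,b)\leq\tfrac1{16}\,(2-a)(2+b)\cdot(2-a)(\tau-a)\cdot(2+b)(\tau-b)
\leq\tfrac1{16}\,e_1e_2\cdot4(\tau+2)\cdot\tfrac14(\tau+2)^2. \]
With \eqref{eq:min21} we get the following analogue of the determinant bound of
\cite{Br20}:
\[ 1\leq|D_5|=c_1\cdots c_5\,\frac{G_1G_2\,\Xi}{\Psi(\tau)}
\leq\frac{15}{5^5}\cdot\frac{(\tau+2)^{12}}{16^4\,\Psi_{21}(\tau)}. \]
The logarithm of the right side is convex in $x=\log(\tau+2)$, because
$\log(e^x-2-\eta)$ is concave for every root $\eta$ of $\Psi_{21}$. The right side is less
than $0.4$ at $\tau=2.15$, where $\Psi_{21}>5$, and less than $0.8$ at $\tau=10$. Hence
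$\tau>10$, and \eqref{eq:large} applies to $\tau$.

\smallskip\noindent\textit{Step 2: $D_3=D_4=0$.}
We bound the absolute values of the terms of \eqref{eq:Hankel}, writing
$c_J=\prod_{i\in J}c_i$. The term of $J=\{1,2,3\}$ is at most $c_JG_1e_1^4B_2\leq15c_J$.
The bound $15c_J$ holds likewise for every triple in $\{1,2,3,4\}$, and for
$J=\{1,2,3,4\}$. By \eqref{eq:large}, a quadruple containing $5$ contributes at most
$60c_J$. Thus
\[ |D_4|\leq15\,c_1c_2c_3c_4+60\,c_1c_2(c_3+c_4)c_5+60\,(c_1+c_2)c_3c_4c_5
\leq\frac{135}{256}<1. \]
A triple $\{i,j,5\}$ with $i\in\{1,2\}$ and $j\in\{3,4\}$ contributes at most
$\frac{16}{36}B_1B_2c_J\leq7c_J$. The triples $\{1,2,5\}$ and $\{3,4,5\}$ contribute at
most $G_1c_J/36$ and $G_2c_J/36$. These are also at most $7c_J$: the bound $|\Psi|\leq9$
gives $B_1,B_2\geq1/9$, so $G_j\leq B_j\leq135$. With $x=c_1+\dots+c_4$, Maclaurin's
inequalities yield
\[ |D_3|\leq15\cdot\frac{x^3}{16}+7\cdot\frac{3x^2}{8}(1-x)
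\leq\frac{15}{16}\bigl(x^3+3x^2(1-x)\bigr)<1. \]

\smallskip\noindent\textit{Step 3: a quadratic relation.}
Since $D_4=0$, there is a primitive $q\in\bZ[y]$ of degree at most $3$ with
$\nu(qy^j)=0$ for $0\leq j\leq3$. Solving this Vandermonde system gives
\begin{equation}\label{eq:q}
\nu_i\,q(y_i)=\kappa/R'(y_i)\quad(1\leq i\leq5),\qquad\kappa:=\nu(qy^4)\in\bZ.
\end{equation}
In particular $\kappa\neq0$, and $q$ is unique up to a scalar. So the $4\times4$ Hankel
matrix has rank $3$, and its adjugate is a nonzero multiple of $(q_iq_j)_{i,j}$, where
$q=\sum q_iy^i$. From $D_3=0$ we get $q_3=0$.

Now $\Psi$ has constant sign on each $I_j$, whereas $R'$ has opposite signs at the two
ends. By \eqref{eq:q}, $q$ has a root $a$ in $(y_1,y_2)$ and a root $b$ in $(y_3,y_4)$.
We may therefore write $q=n(y-a)(y-b)$ with $n\geq1$. Taking $i=5,1,3$ in \eqref{eq:q}
shows that
\begin{equation}\label{eq:signs}
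\kappa\geq1,\qquad\Psi>0\text{ on }I_1,\qquad\Psi<0\text{ on }I_2.
\end{equation}

Put $U=R\sum_ic_i/(y-y_i)$ and $W=R\sum_i\nu_i/(y-y_i)$. Expansion in powers of $1/y$
shows that these polynomials have integer coefficients, and $U$ is monic of degree $4$.
Both $U-\Psi W$ and $qW-\kappa$ vanish at all $y_i$, so they equal $RA$ and $RA'$ for some
$A,A'\in\bZ[y]$. Hence
\[ qU-\kappa\Psi=Rr,\qquad r:=qA+\Psi A'. \]
Comparing degrees, $\deg r\leq1$, and the coefficient of $y$ in $r$ is $n-\kappa$. Since
$R(a),R(b)>0$, \eqref{eq:signs} gives $r(a)<0<r(b)$. So
\[ r=(n-\kappa)(y-u),\qquad 1\leq n-\kappa\leq n-1,\qquad a<u<b. \]

\smallskip\noindent\textit{Step 4: the contradiction.}
The ring $Q=\bZ[y]/(q,\Psi)$ has order $N=n^6|\Psi(a)\Psi(b)|\geq n^6/15$, and $r=0$ in
$Q$. As $q$ is primitive, $1$ and $y$ span $Q/pQ$ for each prime $p$, and so they generate
the finite group $Q$. Thus $Q$ is a quotient of
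$(\bZ+\bZ y+\bZ y^2)/(\bZ q+\bZ r+\bZ yr)$, a group of order
\[ |\Res(q,r)|=(n-\kappa)^2\,n(u-a)(b-u)<4n(n-1)^2. \]
It follows that $n^5<60(n-1)^2$, which fails for $n\geq3$. So $n=2$, $\kappa=1$, and
$u\in\{-1,0,1\}$. Now $y=u$ in $Q$, so $N$ divides both $\Psi(u)$ and $q(u)$. Since
$N>4$ and $|\Psi(u)|\in\{1,3,7\}$, we have $N=|\Psi(u)|=7$. From
$0<-q(u)<2(4-u^2)$ we get $u=0$ and $q(0)=-7$, and then $l=28$. Finally $q(\pm2)>0$ forces
$q=2y^2-7$. Hence $a=-b$. As $\Psi_{28}$ is even, this contradicts \eqref{eq:signs}.
\end{proof}

\subsection{Computation of costs}
The following lemma reduces the estimation of costs to Table \ref{tab:values}.

\begin{lemma}\label{lem:mono}
Let $J\subset[-2,2]$ be a closed interval containing no root of $\Psi_l$. If the values of
$|\Psi_l|$ at its ends differ by a factor of at most $7$, then $B_l(I)\leq B_l(J)$ for
every closed interval $I\subset J$.
\end{lemma}
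\begin{proof}
Only the third term in the definition of the cost needs an argument. Parametrize $J$
affinely as $x_s$ with $0\leq s\leq1$, and let $I=[x_s,x_{s'}]$ and $h=s'-s$. Then
$|1-s-s'|\leq1-h$, so concavity gives
$|\Psi_l(x_s)\Psi_l(x_{s'})|\geq7^{h-1}|\Psi_l(x_0)\Psi_l(x_1)|$. It remains to note that
$h^2\,7^{1-h}\leq(he^{1-h})^2\leq1$.
\end{proof}

The left part of Table \ref{tab:costs} divides $[0,2]$ into intervals $W_1,\dots,W_{10}$.
Its entry $b_l(i)$ bounds $B_l(J)$ for all gaps $J\subset W_i$. In the right part, a row
for a label $m$ bounds $B_l(J)$, where $J$ is the union of the two gaps meeting at a point
of label $m$; the points are taken in order of increasing $\theta\in(0,1/2)$. The last
three rows do the same for the unions of three gaps around the pairs of points in
Proposition \ref{prop:position} (iii). A dash means that no bound is claimed.

Each entry is obtained by inserting the values of Table \ref{tab:values} in the definition
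of the cost. For negative intervals one uses
\begin{equation}\label{eq:reflect}
B_{21}(-J)=B_{42}(J),\qquad B_{28}(-J)=B_{28}(J),\qquad B_{36}(-J)=B_{36}(J).
\end{equation}
For example, the gap from $\theta=1/10$ to $3/28$ has
$B_{21}\approx0.0544^2\cdot3.618^4/(0.146\cdot0.390)\approx8.9$. In all cases with an
entry, the end values of $|\Psi_l|$ differ by a factor less than $5$. By Lemma
\ref{lem:mono}, the bounds therefore hold for all subintervals of the intervals $J$.

\begin{table}[t]
\centering\small
\caption{Upper bounds for costs}\label{tab:costs}
\smallskip
$\begin{array}[t]{cc|cccc}\hline
&\text{range of }\theta&b_{21}&b_{28}&b_{36}&b_{42}\\\hline
W_1&[0,1/36]&1.8&2.9&-&-\\
W_2&[1/36,1/30]&2.5&-&-&3.1\\
W_3&[1/30,1/24]&6.1&-&2.7&1.3\\
W_4&[1/24,1/10]&-&3.8&1&0.7\\
W_5&[1/10,1/9]&9&-&0.5&0.9\\
W_6&[1/9,1/8]&1.9&4.5&1&-\\
W_7&[1/8,1/6]&5.1&-&-&1\\
W_8&[1/6,2/11]&2.7&-&1.8&0.2\\
W_9&[2/11,1/5]&-&3&-&0.2\\
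W_{10}&[1/5,1/4]&-&0.4&2.7&1\\\hline
\end{array}\qquad
\begin{array}[t]{c|c|l}\hline
m&l&\text{bounds for }B_l\\\hline
5&21&14,\ 0.6\\
7&28&6.3,\ 0.3,\ 1.9\\
8&28&2.6,\ 2.6\\
9&36&0.7,\ 0.7,\ 0.7\\
11&36&0.4,\ 2.5,\ 0.5,\ -,\ 1\\
11&42&0.4,\ 0.2,\ 3.6,\ 0.9,\ -\\
11&21&-,\ -,\ -,\ 0.5,\ 0.7\\
12&36&0.4,\ 0.4\\
15&21&4.4,\ 1.2,\ 0.5,\ 3.1\\
16&28&1.3,\ 3,\ 3,\ 1.3\\
21&42&0.6,\ 0.4,\ 0.2,\ 1,\ 4.1,\ 1.8\\
24&36&1.9,\ 2.7,\ 2.7,\ 1.9\\
28&36&2.7,\ 0.5,\ 3.5,\ 3.5,\ 0.5,\ 2.7\\
36&28&9.4,\ 0.7,\ 0.8,\ 0.8,\ 0.7,\ 9.4\\\hline
42,36&21&2.5,\ 0.2\\
28,24&36&2.7,\ 2.7\\
21,18&36&0.8,\ 1.7\\\hline
\end{array}$
\end{table}

\begin{lemma}\label{lem:cases}
If $S$ is exceptional, then $|I_1||I_2|\leq1/16$, and one of the following holds.
\begin{itemize}
\item[\textup{(a)}] $B_l(I_1)B_l(I_2)\leq15$ for some $l\in\cL$.
\item[\textup{(b)}] For some $\epsilon=\pm1$, one of $\epsilon I_1,\epsilon I_2$ lies in
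$W_1$ and the other in $W_5$.
\item[\textup{(c)}] $|y_i|\geq2\cos(2\pi/30)$ for $1\leq i\leq4$.
\end{itemize}
\end{lemma}
\begin{proof}
We go through the configurations of Proposition \ref{prop:position}. By
\eqref{eq:reflect}, the assertion is unchanged if the two intervals are exchanged or both
reflected. All the intervals $J$ considered in Table \ref{tab:costs} are shorter than
$1/4$, except the one around $\theta=1/7$. That one is shorter than $0.29$, and the other
two with label $7$ are shorter than $0.18$. So $|I_1||I_2|\leq1/16$.

\smallskip\noindent\textit{Case \textup{I}: the intervals lie in gaps of $W_i$ and $W_j$.}
If $i,j\notin\{1,6\}$, take $l=42$. Otherwise let $i\in\{1,6\}$. Take $l=21$ for
$j\in\{1,2,3,6,7,8\}$, take $l=28$ for $j\in\{9,10\}$ or $(i,j)=(1,4)$, and take $l=36$
for $(i,j)=(6,4),(6,5)$. The remaining pair $(1,5)$ is (b).

\smallskip\noindent\textit{Case \textup{II}: the intervals lie in gaps of $W_i$ and
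$-W_j$.}
If $i=j=6$, take $l=36$. For the other pairs in $\{1,6\}$, and for all pairs in
$\{4,9,10\}$, take $l=28$. For every remaining pair we can order $i,j$ so that
$b_{21}(i)$ and $b_{42}(j)$ are listed, and we take $l=21$. If $j\neq2$, the product is at
most $9\cdot1.3$. If $j=2$ and $i\in\{1,2,6\}$, it is at most $2.5\cdot3.1$. If $j=2$ and
$i\notin\{1,2,6\}$, exchange $i$ and $j$.

\smallskip\noindent\textit{Case \textup{III}: the intervals contain marked points.}
Up to the reflection, these configurations are covered by the right part of Table
\ref{tab:costs}; for $m=11$, any two points have entries in a common row. The product of
two entries in different positions of a row is at most $15$, except for the first and last
entries for $m=36$. That configuration satisfies (c).
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:noweight}}]
In case (a) of Lemma \ref{lem:cases}, apply Proposition \ref{prop:Hankel}. In the other
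cases we give $l$ and $g\in\bZ[y]$ with $0<g(y_i)<\Psi_l(y_i)$ for all five roots. An
$l$-integral weight would then satisfy $0<\nu(g)<1$, which is absurd.

In case (b), take $g=(2-\epsilon y)^4$, with $l=21$ if $\epsilon=1$ and $l=42$ if
$\epsilon=-1$. For $i\leq4$ we have $0<2-\epsilon y_i<1/2$ and $\Psi_l(y_i)>0.14>1/16$.
Also $1\leq|R(2\epsilon)|<(\tau+2)/16$, so $\tau>10$, and $g(\tau)<\Psi_l(\tau)$ by
\eqref{eq:large}.

In case (c), take $l=28$ and $g=w^2$, where $w=y^2-4$. For $i\leq4$ we have $g(y_i)<0.03$
and $\Psi_{28}(y_i)>0.1$. At $\tau$ the inequality follows from
$\Psi_{28}=w^3+5w^2+6w+1$.
\end{proof}

\section{Isometries on even unimodular lattices}\label{sec:iso}
\subsection{The K3 lattice}
We glue a Salem factor to a cyclotomic factor along their whole resultant. This is a
variant of the twisting and gluing of \cite{Mc11,Mc16}. We carry it out locally, since
$\bZ[\lambda]$ need not be a maximal order.

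\begin{proposition}\label{prop:glue}
Let $S$ be exceptional and $l\in\cL$. There is a K3 lattice $\Lambda$ with an isometry $t$
of characteristic polynomial $S\Phi_l$ such that $L:=\ker S(t)\subset\Lambda$ has signature
$(1,9)$ and $L=\Psi_l(t+t^{-1})\Lambda$.
\end{proposition}
\begin{proof}
By Theorem \ref{th:BT}, there are even unimodular lattices $L_0$ and $T_0$ of signatures
$(1,9)$ and $(2,10)$ having isometries with characteristic polynomials $S$ and $\Phi_l$.
Let $t$ be their direct sum on $\Lambda_0=L_0\oplus T_0$, and put $Y=t+t^{-1}$ and
$\Psi=\Psi_l$. For each prime $p$ we construct a $t$-stable even unimodular
$\bZ_p$-lattice $\Lambda_p$ on $\Lambda_0\otimes\bQ_p$ with
\begin{equation}\label{eq:kerim}
\ker\bigl(R(Y)|_{\Lambda_p}\bigr)=\Psi(Y)\Lambda_p,
\end{equation}
such that $\Lambda_p=\Lambda_0\otimes\bZ_p$ whenever $p\nmid\Res(R,\Psi)$. The lattice
$\Lambda\subset\Lambda_0\otimes\bQ$ with these completions is then as required.

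The ring $\bZ_p[y]/(R\Psi)$ is a product of local rings $A_0=\bZ_p[y]/(H)$, where
$H=R_1\Psi_1$ with monic $R_1\mid R$ and $\Psi_1\mid\Psi$. Since $Y$ is self-adjoint,
$\Lambda_0\otimes\bZ_p$ is the orthogonal sum of corresponding $t$-stable components $N$,
and we treat each separately. The elements $R/R_1$ and $\Psi/\Psi_1$ are units of $A_0$.
So if $R_1=1$ or $\Psi_1=1$, then $N$ already satisfies \eqref{eq:kerim}, and we keep it.

Suppose that $R_1,\Psi_1\neq1$, and use the notation of Lemma \ref{lem:local} with $m=l$.
As $\bZ[\eta]$ is the ring of integers of $K$, the ring $\bZ_p[y]/(\Psi_1)$ is the
valuation ring of $K_\fp$ for a prime $\fp$. Since $\Psi(\pm2)=1$, the element $4-y^2$ is
a unit of $A_0$. Let $A=A_0[X]/(X^2-yX+1)$, with the involution $\bar X=X^{-1}$, and let
$E=A\otimes\bQ_p$. The polynomial $S\Phi_l$ is separable, so we may identify
$N\otimes\bQ_p$ with $E$, with $t$ acting as $X$ and with inner product
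$\Tr_{E/\bQ_p}(\alpha x\bar z)$ for some $\alpha\in(A_0\otimes\bQ_p)^\times$.

The form $\Tr_{E/\bQ_p}(x\bar z/H'(y))$ makes $A$ an even unimodular lattice. Indeed,
$A_0$ is self-dual for $\Tr(xz/H'(y))$ by Euler's formula, and the $A_0$-valued form
$x\bar z+\bar xz$ has Gram matrix
$\left(\begin{smallmatrix}2&y\\y&2\end{smallmatrix}\right)$ in the basis $1,X$. The lattice
$A$ also satisfies \eqref{eq:kerim}, because it is free over $A_0$. It therefore suffices
to show that $\alpha H'(y)=\gamma\bar\gamma$ for some $\gamma\in E$, for we can then
replace $N$ by $\gamma^{-1}A$.

If $\fp$ splits in $\bQ(\zeta)$, then $A\cong A_0\times A_0$ by Hensel's lemma, and every
element of $A_0\otimes\bQ_p$ is a norm. Otherwise $\fp$ is inert, and $R_1$ is the trace
polynomial of the factor $S_1=gg^*$ in Lemma \ref{lem:local}. Then
\[ E=\bQ_p[X]/(g)\times\bQ_p[X]/(g^*)\times K_\fp(\zeta). \]
The involution exchanges the first two factors, so only the last one imposes a condition.
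As it is unramified over $K_\fp$, the condition is that
$\alpha_\fp\Psi_1'(\eta)R_1(\eta)$ has even valuation, where $\alpha_\fp$ is the last
component of $\alpha$. The valuation of $R_1(\eta)=g(0)^{-1}g(\zeta)g(\zeta^{-1})$ is even.
Finally, $N\cap(T_0\otimes\bZ_p)$ is a self-dual fractional ideal of $K_\fp(\zeta)$, say
of valuation $j$, and $\Psi_1'(\eta)$ generates the different of $K_\fp(\zeta)/\bQ_p$.
Hence $\alpha_\fp\Psi_1'(\eta)$ has valuation $-2j$.
\end{proof}

\subsection{Lattices of index $0$}
The missing case of Theorem \ref{th:index0} is supplied by the classical trace form of
Euler on $\bZ[X]/(P)$. Related forms on cyclic modules are used in \cite{GM02,IT22}.

\begin{lemma}\label{lem:Euler}
Let $P\in\bZ[X]$ be a separable $*$-symmetric polynomial of degree $2k$ with $P(0)=-1$.
Then the even unimodular lattice of signature $(k,k)$ has an isometry with characteristic
polynomial $P$.
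\end{lemma}
\begin{proof}
On $\bZ[X]/(P)$ put
\[ f\cdot g=\sum_{P(\alpha)=0}\frac{\alpha^{k-1}}{P'(\alpha)}\,f(\alpha)g(\alpha^{-1}). \]
From $P(X)=-X^{2k}P(X^{-1})$ we get $P'(\alpha)=\alpha^{2k-2}P'(\alpha^{-1})$, so the form
is symmetric. Multiplication by $X$ is an isometry. By Euler's formula, $X^i\cdot X^j$ is
an integer, equal to $0$ if $|i-j|<k$ and to $1$ if $|i-j|=k$. So the Gram matrix of
$1,X,\dots,X^{2k-1}$ has zero diagonal $k\times k$ blocks and unitriangular off-diagonal
blocks. The lattice is therefore even and unimodular of signature $(k,k)$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:index0}}]
The numbers $m_+$ and $m_-$ have the same parity. If they are even, the assertion is
\cite[Theorem 5.9]{Ta24}. Suppose that they are odd, and write $F=PG^2$ with $P,G$ monic
and $P$ squarefree. Both are $*$-symmetric, and $P(0)=-1$. Let $\Lambda_1$ be the lattice
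of Lemma \ref{lem:Euler} for $P$.

Let $N=\bigoplus_f\bZ[X]/(f)$, where $f$ runs over the irreducible factors of $G$ with
multiplicity. The action of $X$ induces a semisimple isometry of the hyperbolic lattice
$\Lambda_2=N\oplus\operatorname{Hom}(N,\bZ)$. It has characteristic polynomial
$GG^*=G^2$, and its $(\pm1)$-eigenspaces have index $0$. So $\Lambda_1\oplus\Lambda_2$ has
signature $(n,n)$ and a semisimple isometry with characteristic polynomial $F$, whose
$(\pm1)$-eigenspaces have indices $j_\pm\in\{1,-1\}$. Changing the sign of the form if
necessary, we may assume that $j_+\equiv i_+\bmod4$. By
\cite[Proposition 5.2 (i)]{Ta24}, these indices satisfy
$j_++j_-\equiv1-e(F_{12})\bmod4$. Hence $j_-\equiv i_-\bmod4$.
\end{proof}

\section{Dynamical degrees of K3 surface automorphisms}\label{sec:K3}
\subsection{Projective realization}
\begin{proof}[Proof of Theorem \textup{\ref{th:main}}]
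Suppose that $\lambda$ is not nonprojectively realizable. Then $S$ is exceptional by
Theorem \ref{th:Takada}. Choose $l$ by Theorem \ref{th:noweight}, and then $\Lambda,t,L$
by Proposition \ref{prop:glue}. Put $Y=t+t^{-1}$.

The space $L\otimes\bR$ is the orthogonal sum of the planes $V_i=\ker(Y-y_i)$. The plane
$V_5$ is spanned by isotropic eigenvectors of $t$ with eigenvalues $\lambda^{\pm1}$, so it
has signature $(1,1)$. The other four planes are therefore negative definite.

Let $v=\sum v_i$ be a root of $L$, where $v_i\in V_i$, and put $c_i=-(v_i\cdot v_i)/2$.
Then $\sum c_i=1$. Write $v=\Psi_l(Y)w$ with $w\in\Lambda$. For $g\in\bZ[y]$ we have
\[ \sum_{i=1}^5\frac{c_i\,g(y_i)}{\Psi_l(y_i)}=-\frac12\,(g(Y)w)\cdot v
=-\frac12\,\bigl((g\Psi_l)(Y)w\bigr)\cdot w. \]
This is an integer, because $w\cdot w$ and all $((t^j+t^{-j})w)\cdot w$ are even. In
particular all $\sum c_iy_i^j$ are integers, so $U=R\sum c_i/(y-y_i)$ is a monic quartic
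in $\bZ[y]$. As $R$ is irreducible, $c_i=U(y_i)/R'(y_i)\neq0$ for all $i$. Thus
$c_1,\dots,c_4>0$. Since there is no $l$-integral weight, we must have $c_5<0$, that is,
$v_5\cdot v_5>0$.

Consequently no root of $L$ is orthogonal to a vector of positive square in $V_5$. Let
$\Gamma$ be one of the two components of $\{x\in V_5\mid x\cdot x>0\}$. It is $t$-stable
because $\lambda>0$.

The lattice $L^\perp$ has signature $(2,10)$, and $t$ acts on it with characteristic
polynomial $\Phi_l$. So there is an eigenvector $\omega\in L^\perp\otimes\bC$ with
$\omega\cdot\bar\omega>0$. Its eigenvalue is a primitive $l$-th root of unity, and
therefore $\omega\cdot\omega=0$. As $\Phi_l$ is irreducible,
$\Lambda\cap\omega^\perp=L$. The connected set $\Gamma$ lies in one component of the set in
Theorem \ref{th:Torelli}, and $t$ preserves that component. That theorem gives a
projective K3 surface with Picard lattice $L$ and an automorphism inducing $t$. Its
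dynamical degree is $\lambda$, and it acts on $H^{2,0}$ with order $l$.
\end{proof}

\subsection{Existence of exceptional polynomials}\label{ss:H}
Hypothesis~H \cite{SS58} is the following conjecture. Let $f_1,\dots,f_k\in\bZ[x]$ be
irreducible with positive leading coefficients, and suppose that no prime divides all
values of their product. Then $f_1(n),\dots,f_k(n)$ are simultaneously prime for
infinitely many positive integers $n$. Its use for simultaneous norm conditions goes back
to J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc \cite{CS82}.

\begin{proof}[Proof of Theorem \textup{\ref{th:H}}]
Put $Q(y)=(4-y^2)(47-12y^2)$ and $y_0=2\cos(2\pi/42)$. Then $Q>0$ on $[-y_0,y_0]$, which
contains all marked points other than $\pm2$, and $Q(\pm1.99)<0$.

For a monic quintic $g$ with $g(0)=-1$, define $P$ by $P(X+X^{-1})=g(X)g(X^{-1})$. Then
$-P$ is the trace polynomial of $gg^*$. Choose such a $g\in\bZ[X]$ so that $gg^*$ is
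separable and $P/Q$ takes distinct values at the marked points in $(-2,2)$. This is
possible, because each requirement is the nonvanishing of a real polynomial in the four
free coefficients, and none of these polynomials is zero. Indeed, separability holds for
the $g$ with roots $2,3,4,5,1/120$, and $g=(X^2-\eta X+1)(X-1)^3$ distinguishes a marked
point $\eta$ from the others. By separability $g$ has no root on the unit circle, so $P>0$
on $[-2,2]$.

For $m\in\cC_{10}$ with $m\geq3$, let $\eta$ be a root of $\Psi_m$ and put
$\beta_m=Q(\eta)/P(\eta)$. This number is totally positive and generates $\bQ(\eta)$. Let
$\mathcal P$ be the finite set of primes dividing
$\prod_{m\in\cC_{10}}\Res(gg^*,\Phi_m)$. Choose a positive integer $M$ such that
\begin{enumerate}
\item every $M\beta_m/m$ is an algebraic integer;
\item for $p\in\mathcal P$, no monic polynomial of degree $10$ congruent to $gg^*$ modulo
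$M$ has a $*$-symmetric irreducible factor in $\bZ_p[X]$.
\end{enumerate}
Condition (ii) holds as soon as $M$ is divisible by high powers of the primes in
$\mathcal P$. Indeed, since $\Res(g,g^*)\neq0$, Hensel's lemma factors such a polynomial as
$g_1g_2$ with $g_1,g_2$ close to $g,g^*$, and then $\Res(g_i,g_i^*)\neq0$ by continuity.

Let $S_n$ be the polynomial with trace polynomial $R_n=-P-nMQ$. For large $n$, the monic
quintic $R_n$ is negative at $\pm y_0$ and $\pm2$, and positive at $\pm1.99$. So it has one
root greater than $2$ and four roots with $y_0<|y|<2$. These four satisfy $0<4-y^2<1$, so
no nonconstant monic factor in $\bZ[y]$ has all its roots among them. Thus $R_n$ is
irreducible, and $S_n$ is a Salem polynomial.

The polynomials $f_m(x)=\mathrm N_{\bQ(\eta)/\bQ}(1+xM\beta_m)\in\bZ[x]$ are irreducible,
have positive leading coefficients, and satisfy $f_m(0)=1$. By Hypothesis~H, all $f_m(n)$
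are prime for infinitely many $n$. Take such an $n$, large, and suppose that
$p\in\Pi(S_n,\Phi_m)$ for some $m\in\cC_{10}$. Then $p$ divides $\Res(S_n,\Phi_m)$, and
$p\notin\mathcal P$ by (ii). This resultant equals $\Res(gg^*,\Phi_m)$ for $m\leq2$ and
$\Res(gg^*,\Phi_m)f_m(n)^2$ for $m\geq3$. So $m\geq3$ and $p=f_m(n)$, whence
$p\equiv1\bmod m$ by (i). But then $\Phi_m$ splits over $\bZ_p$ into linear factors, none
of which is $*$-symmetric. This contradiction shows that $\Pi(S_n,\Phi_m)=\emptyset$ for
all $m\in\cC_{10}$, and Theorem \ref{th:Takada} finishes the proof.
\end{proof}

\end{document}
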